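\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newenvironment{pf}{\medskip\noindent{\sc Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\nc}{\newcommand}
\nc{\bbC}{\mathbb C}\nc{\bbZ}{\mathbb Z}\nc{\bbQ}{\mathbb Q}
\nc{\bbM}{\mathbb M}\nc{\bbD}{\mathbb D}\nc{\bbF}{\mathbb F}
\nc{\bfU}{\mathbf U}\nc{\bfB}{\mathbf B}\nc{\bfI}{\mathbf I}\nc{\bfc}{\mathbf c}
\nc{\sfA}{\mathsf A}\nc{\sfB}{\mathsf B}\nc{\sfe}{\mathsf e}
\nc{\sO}{\mathscr O}\nc{\sM}{\mathscr M}\nc{\sD}{\mathscr D}
\nc{\RR}{\mathscr R}\nc{\KK}{\mathscr K}\nc{\bK}{\mathfrak K}
\nc{\cA}{\mathcal A}\nc{\cP}{\mathcal P}\nc{\cC}{\mathcal C}
\nc{\g}{\mathfrak g}\nc{\h}{\mathfrak h}\nc{\m}{\mathfrak m}
\nc{\FC}{{\bm\zeta}}\nc{\ten}{\otimes}\nc{\eps}{\epsilon}
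\nc{\Res}{\operatorname{Res}}\nc{\Ad}{\operatorname{Ad}}
\nc{\Hom}{\operatorname{Hom}}\nc{\ord}{\operatorname{ord}}

\title[The range of existence of abelian K-matrices]{The range of existence\\ of meromorphic abelian K-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81R50. Secondary: 17B37, 16T25, 39A13}

\begin{document}

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra and $\sD(p)$ the determinant of its quantum Cartan matrix. For $|q|\neq1$, and under two hypotheses on $\sD(p)$, Appel, Li, Prze\'zdziecki and Vlaar constructed meromorphic abelian K-matrices for the quantum loop symmetric pairs of $\g$.

We determine the exact range in which such operators exist. Category $\mathcal O$ carries natural meromorphic K-matrices compatible with spectral shifts if and only if $|q|\neq1$ and $\sD(p)$ is not the zero polynomial. Throughout this range we also obtain abelian R-matrices, unitarity, and the coproduct identities outside a countable set of spectral ratios. We show that this exceptional set cannot be removed in general. The tensor K-matrices act on the whole central block of modules over the $\imath$quantum loop algebra.

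For every $\g$ and every $q$ which is not a root of unity, each irreducible module has a unique normalized rational K-matrix. Finally, we prove the minimality conjecture of the same authors, and show that their topological realization of the $\imath$quantum loop algebra is faithful in all types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a symmetrizable Kac--Moody algebra and $\bfU=U_q(L\g)$ its quantum loop algebra, where $q\in\bbC^\times$ is not a root of unity. The Drinfeld coproduct gives the category $\sO$ of $\bfU$-modules a tensor product $\ten_s$ depending rationally on a parameter \cite{H07}. For $\g$ of finite type and $|q|\neq1$, Gautam and Toledano Laredo proved that the abelian part of the R-matrix is a meromorphic braiding for this product on finite-dimensional modules \cite{GTL}. Their method of difference equations was carried over to affine Yangians in \cite{AGW} and to quantum affinizations in \cite{AG}.

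The boundary version of this theory is due to Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV}. Let $\bfU^\imath$ be the $\imath$quantum loop algebra attached to a diagram involution \cite{LP}. They define a restriction functor $\Res$ to $\bfU^\imath$-modules, and construct meromorphic intertwiners
\begin{equation}\label{eq:intro-K}
\bK^\pm_V(s)\colon\Res V(s)\longrightarrow\Res V^\psi(s^{-1}),
\end{equation}
where $\psi$ is an involution of $\bfU$. These \emph{abelian K-matrices} satisfy
\begin{equation}\label{eq:intro-coproduct}
\bK^\pm_{V_1\ten_aV_2}(s)=\bigl(\bK^\pm_{V_1}(s)\ten\bK^\pm_{V_2}(as)\bigr)\RR^\pm_{V_1^\psi,V_2}(as^2),
\end{equation}
where $\RR^\pm$ are the abelian R-matrices. In finite type they are expected to be the middle factors in a Gauss decomposition of the K-matrices of \cite{AV}.

\subsection{}\label{ss:intro-hypotheses}
Set $b_{ij}=(\alpha_i,\alpha_j)$ and
\[
\sfB(p)=\bigl(p^{b_{ij}}-p^{-b_{ij}}\bigr)_{i,j},\qquad \sD(p)=\det\sfB(p)\in\bbZ[p^{\pm1}].
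\]
The existence theorem \cite[Thm.~7.4]{ALPV} assumes $|q|\neq1$ and
\begin{enumerate}[label=(C\arabic*)]
\item $\sD(q^k)\neq0$ for all integers $k\neq0$;
\item the highest and the lowest coefficient of $\sD(p)$ are $\pm1$.
\end{enumerate}
The same conditions are assumed for the R-matrices \cite[Thm.~6.3]{ALPV}. Each can fail already in hyperbolic type. For the complete graph on four vertices,
\[
\sD(p)=(p-p^{-1})^4(p+p^{-1}+1)^3(p+p^{-1}-3),
\]
so (C1) fails for infinitely many $q$. For the Cartan matrix of size three with all off-diagonal entries $-2$,
\begin{equation}\label{eq:example}
\sD(p)=-4(p^2-p^{-2})^3,
\end{equation}
so (C2) fails.

\subsection{}
Our main result, Theorem~\ref{ss:main}, replaces these hypotheses by a necessary and sufficient condition.

\begin{theorem}
Meromorphic isomorphisms \eqref{eq:intro-K} which are natural in $V\in\sO$ and compatible with spectral shifts exist if and only if
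\[
|q|\neq1\qquad\text{and}\qquad \sD(p)\neq0\ \text{ in }\bbZ[p^{\pm1}].
\]
In that case they can be chosen, together with abelian R-matrices, so that unitarity holds, the normalized operators on highest weight modules are rational, and \eqref{eq:intro-coproduct} and the cabling identities hold for all but countably many $a$.
\end{theorem}

The value of $\sfB(p)/(p-p^{-1})$ at $p=1$ is $(b_{ij})$. Hence the theorem applies to every invertible Cartan matrix, and in particular to all symmetrizable hyperbolic types, for every $q$ with $|q|\neq1$.

We also determine what (C1) and (C2) are responsible for. Under (C1) alone, the operators $\bK^+$ and $\RR^+$ can be chosen regular at $s=0$. Under (C2) alone, they can be chosen so that the coproduct identities hold at every $a$ for which $V_1\ten_aV_2$ is defined. The two properties can be achieved together \emph{only} under (C1) and (C2), so any extension of \cite[Thm.~7.4]{ALPV} has to give up one of them. In the example \eqref{eq:example} the second property is impossible even on its own. For that property we obtain a necessary condition slightly weaker than (C2), but not an exact criterion.

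\subsection{}
We remove the remaining assumptions in the K-matrix theorems of \cite{ALPV} as well. The tensor K-matrices of \cite[Thm.~8.2]{ALPV} are constructed on subquotients of restricted modules, and their extension to the whole central block is suggested there in a remark. We prove it in Theorem~\ref{ss:tensor}. The assumption of rational weights in \cite[Thms.~5.6(2),(3) and 7.4(5)]{ALPV} turns out to be unnecessary.

Outside the range of the main theorem, two results survive. For every $\g$ and $q$, each irreducible $V\in\sO$ has a unique normalized rational K-matrix (Theorem~\ref{ss:irreducible-K}). If $\sD(p)\neq0$, then every $V\in\sO$ has a rational K-matrix, even for $|q|=1$ (Theorem~\ref{ss:rational-all}). If $\sD(p)=0$, as in type $\sfA_1^{(1)}$, there is a module for which the two sides of \eqref{eq:intro-K} are generically not isomorphic.

\subsection{}
The functor $\Res$ comes from a surjection of $\bfU^\imath$ onto a coideal subalgebra $\bfB$ of a completion of $\bfU$. It is conjectured in \cite[Sec.~3.4]{ALPV} that $\bfB$ meets the loop Cartan subalgebra minimally. The surjection is expected to be an isomorphism after central reduction, and an argument for strongly symmetrizable $\g$ is indicated in \cite[Rmk.~5.6]{ALPV}. We prove both statements for all $\g$ in Theorem~\ref{ss:minimality}.

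\subsection{}
The operators of \cite{ALPV} are obtained by summing a universal series in the Cartan generators. The coefficients of that series involve $\sfB(q^k)^{-1}$, and (C2) is used to continue its sum meromorphically. We regard the K-matrix instead as a function of an $\ell$-weight with coefficients in a finite-dimensional local algebra. The intertwining property becomes a functional equation for translation by the $\ell$-roots of \cite{FR}; this rests on a decomposition of the currents in the spirit of \cite{Y}.

The equation splits into a unipotent and a scalar part. The first is linear and can be solved whenever $\sD(p)\neq0$. We solve the second separately on each class of $\ell$-weights modulo $\ell$-roots, the classes which index blocks in finite type \cite{EM,CM}. Compatibility with shifts then leads only to equations $F(q^ms)=r(s)F(s)$, whatever $\sD(p)$ is. The resulting operators depend on choices.

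\subsection{Outline of the paper}
Section~\ref{s:setting} collects the results that we quote. In Section~\ref{s:K} we state the main theorem and reduce its existence part to functional equations, which are solved in Section~\ref{s:construction}. The converse statements are proved in Section~\ref{s:obstructions}. Section~\ref{s:rational} treats rational K-matrices, and Section~\ref{s:minimality} the minimality conjecture. Statements are numbered by the subsection containing them.

\section{Quantum loop symmetric pairs}\label{s:setting}

We use the conventions of \cite{ALPV}. The word \emph{generic} means outside a countable subset of $\bbC^\times$, and $s/\zeta z$ stands for $s/(\zeta z)$.

\subsection{Quantum loop algebras}\label{ss:QL}
Let $\sfA=(a_{ij})_{i,j\in\bfI}$ be the Cartan matrix of $\g$. We identify the Cartan subalgebra $\h$ with $\h^*$ through the invariant form, for which $b_{ij}=(\alpha_i,\alpha_j)\in\bbZ$. Fix $\hbar\in\bbC\setminus\bbQ$ and set $q^x=e^{\pi\sqrt{-1}\hbar x}$, $q_i=q^{b_{ii}/2}$, and
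\[
\rho_{ij}(x)=\frac{q^{b_{ij}}x-1}{x-q^{b_{ij}}}=\rho_{ij}(x^{-1})^{-1}.
\]
The algebra $\bfU$ is generated by $q^h$ ($h\in\h$) and the coefficients of
\[
x_i^\pm(u)=\sum_{r\in\bbZ}x^\pm_{i,r}u^r,\qquad
\phi_i^\pm(z)=q^{\pm\alpha_i}\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{k>0}h_{i,\pm k}z^{\pm k}\Bigr).
\]
The $q^h$ are multiplicative in $h$ and generate, with the $h_{i,k}$, a commutative subalgebra $\bfU^0$. The other relations are
\begin{gather}
q^hx_j^\pm(u)q^{-h}=q^{\pm(\alpha_j,h)}x_j^\pm(u),\qquad
\phi_i^\varepsilon(z)x_j^\pm(u)=\rho_{ij}(u/z)^{\pm1}x_j^\pm(u)\phi_i^\varepsilon(z),\label{eq:weight}\\
(q^{\pm b_{ij}}u-w)x_i^\pm(u)x_j^\pm(w)=(u-q^{\pm b_{ij}}w)x_j^\pm(w)x_i^\pm(u),\label{eq:quadratic}\\
[x_i^+(u),x_j^-(w)]=\frac{\delta_{ij}\,\delta(u/w)}{q_i-q_i^{-1}}\bigl(\phi_i^+(u)-\phi_i^-(u)\bigr),\label{eq:commutator}
\end{gather}
where $\delta(x)=\sum_{r\in\bbZ}x^r$, and the Drinfeld--Serre relations. Each of the latter is a linear relation with constant coefficients among the orderings of a product $x_i^\pm(u_1)\cdots x_i^\pm(u_{1-a_{ij}})x_j^\pm(w)$. Let $\bfU^\pm$ be the subalgebra generated by the $x^\pm_{i,r}$.

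\begin{theorem}[{\cite[Thm.~3.2]{H05}}]
Multiplication $\bfU^-\ten\bfU^0\ten\bfU^+\to\bfU$ is bijective. The algebra $\bfU^\pm$ is presented by \eqref{eq:quadratic} and the Drinfeld--Serre relations, and $\bfU^0$ is the polynomial ring in the $h_{i,k}$ over the group algebra of $\h$.
\end{theorem}

\subsection{Torsion series}
A vector-valued series $X(u)=\sum_{r\in\bbZ}X_ru^r$ is \emph{torsion} if a nonzero polynomial annihilates it. Its coefficients then span a finite-dimensional space. It is a finite sum of components annihilated by powers of $u-a$, with $a\in\bbC^\times$, and each component is a polynomial multiple of $X(u)$. The points $a$ which occur form its \emph{support}. A rational function regular on the support acts on $X(u)$ through its Taylor expansions. The same applies in several variables.

The difference of the expansions at $0$ and $\infty$ of a rational function is torsion, with support at the poles. The contour integrals of \cite{GTL,ALPV} compute the products just described, and we write them as products.

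\subsection{Representations}
Let $\sO$ be the category of weight $\bfU$-modules with finite-dimensional weight spaces and weights in finitely many cones $\lambda-\sum_i\bbZ_{\geqslant0}\alpha_i$. Its irreducible objects are highest weight modules. The shift $V(a)$ is obtained by replacing the argument $u$ of each current by $au$.

Fix $\zeta\in\bbC^\times$ and a diagram involution $\tau$, lifted to an isometric involution of $\h$. Let $V^\psi$ be the pullback of $V$ by the involution
\[
\psi(q^h)=q^{-\tau h},\qquad \psi(x_i^\pm(u))=-x_{\tau i}^\mp(1/\zeta u),\qquad \psi(\phi_i^\pm(z))=\phi_{\tau i}^\mp(1/\zeta z),
\]
and let $\sO^\psi$ consist of the $V^\psi$ with $V\in\sO$.

On each weight space of $V\in\sO\cup\sO^\psi$, the series $x_i^\pm(u)$ are torsion and $\phi_i^\pm(z)$ are the expansions of one rational function $\Phi_i(z)$ \cite[Sec.~2.4]{ALPV}. The supports of the former and the poles of the latter are the \emph{poles of $V$} at $i$. If $V,W\in\sO$, and $V$ and $W(s)$ have no common pole at any node, then $V\ten_sW$ is \emph{defined} \cite[Sec.~2.7]{ALPV}. On it $q^h$ acts diagonally, $\Phi_i(u)$ acts as $\Phi_i(u)\ten\Phi_i(su)$, and
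\begin{equation}\label{eq:Drinfeld}
\begin{aligned}
x_i^+(u)&\mapsto x_i^+(u)\ten1+\Phi_i(u)\ten x_i^+(su),\\
x_i^-(u)&\mapsto1\ten x_i^-(su)+x_i^-(u)\ten\Phi_i(su).
\end{aligned}
\end{equation}

\subsection{$\imath$Quantum loop algebras}\label{ss:iQL}
The algebra $\bfU^\imath$ of \cite{LP}, in the form of \cite[Sec.~4.1]{ALPV}, is generated by a commutative subalgebra $\bfU^{\imath,0}$ and the coefficients of $y_i(z)=\sum_{r\in\bbZ}y_{i,r}z^r$. The generators of $\bfU^{\imath,0}$ are a central element $\FC^{\pm1}$, the $q^h$ with $\tau h=-h$, the coefficients of $\dot\eta_i(z)=\sum_{k\geqslant0}\dot\eta_{i,k}z^k$, and $\dot\eta_{i,0}^{-1}$. One has
\begin{gather}
q^hy_j(w)q^{-h}=q^{-(\alpha_j,h)}y_j(w),\quad
\dot\eta_i(z)y_j(w)=\rho_{ij}(\FC zw)\rho_{\tau i,j}(w/z)y_j(w)\dot\eta_i(z),\label{eq:i-weight}\\
(q^{b_{ij}}z-w)y_i(z)y_j(w)+(q^{b_{ij}}w-z)y_j(w)y_i(z)\in\bfU^{\imath,0}[[z^{\pm1},w^{\pm1}]].\label{eq:i-quadratic}
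\end{gather}
The $y_i(z)$ also satisfy the Drinfeld--Serre relations up to terms of lower degree in the $y_{j,r}$ with coefficients in $\bfU^{\imath,0}$. We will not need the exact form of these corrections.

Fix admissible parameters $\Gamma_i(z),\sigma_i(z)$ as in \cite[Secs.~3.5, 3.8]{ALPV}, with $\bfc_i=\Gamma_i(\infty)\in\bbC^\times$. Until Section~\ref{s:minimality} we set $\FC=\zeta$. The $\Gamma_i$ are rational functions, finite and nonzero at $0$ and $\infty$, the $\sigma_i$ are scalar series, and
\begin{equation}\label{eq:parameters}
\Gamma_i(z)=\rho_{i,\tau i}(\zeta z^2)\Gamma_{\tau i}(1/\zeta z),\qquad
(1-\zeta z^2)\sigma_i(z)=0,\qquad \sigma_i=0\ \text{ if }\tau i\neq i.
\end{equation}
There is a one-dimensional module $\mathbf 1$ on which $q^h$, $\dot\eta_i(z)$, $y_i(z)$ act by $1$, $\Gamma_i(1/\zeta z)$, $\sigma_i(z)$ \cite[Prop.~4.4]{ALPV}.

\subsection{The Drinfeld action}
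The central block $\sM_{\zeta,\bfc}$ consists of the $\bfU^\imath$-modules $M$ of at most countable dimension with the following properties: $M$ is a sum of weight spaces; $\FC=\zeta$ and $\dot\eta_{i,0}=\bfc_iq^{\alpha_i-\alpha_{\tau i}}$ on $M$; and $\bfU^{\imath,0}m$ and $\sum_{i,r}\bfU^{\imath,0}y_{i,r}m$ are finite-dimensional for all $m\in M$. By \cite[Prop.~5.1]{ALPV}, each $y_i(z)m$ is torsion, and $\dot\eta_i(z)$ is locally the expansion of a rational function $H_i(z)$ with
\begin{equation}\label{eq:H-symmetry}
H_i(1/\zeta z)=\rho_{i,\tau i}(\zeta z^2)H_{\tau i}(z).
\end{equation}
For generic $s$, the module $M\ten_sV$ of \cite[Sec.~5.7]{ALPV} is given by $q^h\mapsto q^h\ten q^h$, $H_i(z)\mapsto H_i(z)\ten\Phi_i(sz)\Phi_{\tau i}(s/\zeta z)$, and
\begin{equation}\label{eq:action}
y_i(z)\mapsto1\ten x_i^-(s/\zeta z)+y_i(z)\ten\Phi_i(s/\zeta z)+H_i(1/\zeta z)\ten x^+_{\tau i}(sz)\Phi_i(s/\zeta z).
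\end{equation}
On $M\ten_{s^{-1}}V^\psi$ the action of $\bfU^{\imath,0}$ is the same, while
\begin{equation}\label{eq:action-psi}
y_i(z)\mapsto-1\ten x_{\tau i}^+(sz)+y_i(z)\ten\Phi_{\tau i}(sz)-H_i(1/\zeta z)\ten x^-_i(s/\zeta z)\Phi_{\tau i}(sz).
\end{equation}
Restriction is the special case $\Res V(s)=\mathbf 1\ten_sV$.

\section{The abelian R- and K-matrices}\label{s:K}

In this section, we state the main theorem and reduce the construction of the operators to a system of functional equations.

\subsection{Reflection structures}\label{ss:structures}
Two subsets of $\bbC^\times$ are \emph{$q$-disjoint} if no orbit of $q^\bbZ$ meets both. Two modules are $q$-disjoint if this holds for their sets of zeros and poles of eigenvalues of the $\Phi_i(z)$. These sets are countable, so $V_1$ and $V_2(a)$ are $q$-disjoint for generic $a$.

A \emph{reflection structure} consists of operators $\RR^\pm_{V,W}(s)$ and $\bK^\pm_V(s)$, natural in $V,W\in\sO\cup\sO^\psi$ and commuting with $\bfU^0$ in each factor. On each $V_\lambda\ten W_\mu$, respectively $V_\lambda$, they are meromorphic on $\bbC^\times$ and generically invertible. They satisfy the following identities, in which the factors of a Drinfeld tensor product lie in $\sO$.
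\begin{enumerate}[leftmargin=3.2em]\itemsep0.15cm
\item[(R1)] $(1\,2)\circ\RR^\pm_{V,W}(s)\colon V\ten_sW\to(W\ten_{s^{-1}}V)(s)$ is a $\bfU$-intertwiner for generic $s$.
\item[(R2)] $\RR^\pm_{V(a),W(b)}(s)=\RR^\pm_{V,W}(sb/a)$.
\item[(R3)] $\RR^\pm_{V_1\ten_aV_2,W}(s)=\RR^\pm_{V_1,W}(s)\RR^\pm_{V_2,W}(s/a)$ and\\ $\RR^\pm_{W,V_1\ten_aV_2}(s)=\RR^\pm_{W,V_2}(as)\RR^\pm_{W,V_1}(s)$.
\item[(R4)] $\RR^+_{V,W}(s)^{-1}=\RR^-_{W,V}(s^{-1})_{21}$.
\item[(K1)] The map \eqref{eq:intro-K} is a $\bfU^\imath$-intertwiner for generic $s$.
\item[(K2)] $\bK^\pm_{V(a)}(s)=\bK^\pm_V(as)$.
\item[(K3)] The coproduct identity \eqref{eq:intro-coproduct} holds.
\item[(K4)] $\bK^+_V(s)^{-1}=\bK^-_{V^\psi}(s^{-1})$.
\item[(N)] For highest weight modules $V,W\in\sO$, dividing $\RR^\pm_{V,W}(s)$ and $\bK^\pm_V(s)$ by their eigenvalues on the highest weight vectors gives rational operators independent of the sign.
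\end{enumerate}
Here (R3) and (K3) are required when $V_1\ten_aV_2$ is defined and $V_1,V_2(a)$ are $q$-disjoint. The structure is \emph{strict} if they hold whenever $V_1\ten_aV_2$ is defined. It is \emph{regular} if $\RR^+$ and $\bK^+$ are holomorphic and invertible at $s=0$. By (R4) and (K4), the normalized operators in (N) are unitary.

\subsection{The main theorem}\label{ss:main}

\begin{theorem}
The following conditions are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item $|q|\neq1$ and $\sD(p)\neq0$.
\item There is a reflection structure.
\item There are isomorphisms $\bK_V(s)\colon\Res V(s)\to\Res V^\psi(s^{-1})$, for $V\in\sO$ and generic $s$, which are natural in $V$, satisfy {\upshape(K2)}, and have matrix coefficients meromorphic on $\bbC^\times$.
\end{enumerate}
Assume that they hold. Then:
\begin{enumerate}[label=\upshape(\arabic*)]
\item under {\upshape(C1)} there is a regular reflection structure;
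\item under {\upshape(C2)} there is a strict reflection structure;
\item a structure which is both strict and regular exists if and only if {\upshape(C1)} and {\upshape(C2)} hold;
\item if a strict structure exists, then every irreducible factor of $\sD(p)$ in $\bbZ[p^{\pm1}]$ has highest or lowest coefficient $\pm1$. In particular, no prime number divides $\sD(p)$.
\end{enumerate}
\end{theorem}

The existence statement in (3) is \cite[Thms.~6.3, 7.4]{ALPV}, where (N) is proved for K-matrices on modules with rational weights. We do not use those theorems.

Clearly (b) implies (c). All the existence statements follow from Propositions~\ref{ss:operators} and~\ref{ss:existence}. That (c) implies (a) is proved in \ref{ss:degenerate}--\ref{ss:circle}. The remaining assertions are proved in \ref{ss:strict}.

\subsection{$\ell$-weights}
A \emph{test algebra} is a finite-dimensional commutative local $\bbC$-algebra $\cA$. Its maximal ideal is denoted by $\m$. An \emph{$\ell$-weight over $\cA$} is a pair $\omega=(\lambda,\Psi)$, where $\lambda\in\h$ and $\Psi_i\in\cA\ten\bbC(z)$ ($i\in\bfI$) are regular at $0$ and $\infty$, with $\Psi_i(0)=\Psi_i(\infty)^{-1}=q^{(\lambda,\alpha_i)}$. They form a group $\cP(\cA)$, written multiplicatively. Two $\ell$-weights are $q$-disjoint if the sets of zeros and poles of their reductions modulo $\m$ are. For $u\in\cA^\times$ and $a\in\bbC^\times$, set
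\[
A_{j,u}=\bigl(\alpha_j,(\rho_{ij}(u/z))_i\bigr),\quad
\omega(a)=\bigl(\lambda,(\Psi_i(az))_i\bigr),\quad
\omega^\psi=\bigl(-\tau\lambda,(\Psi_{\tau i}(1/\zeta z))_i\bigr).
\]
Then
\begin{equation}\label{eq:psi-roots}
A_{j,u}^\psi=A_{\tau j,1/\zeta u}^{-1},\qquad\omega(a)^\psi=\omega^\psi(a^{-1}).
\end{equation}

\subsection{Natural functions}\label{ss:natural}
Let $\bbM$ be the field of meromorphic functions on $\bbC^\times$. A \emph{natural function} is a family of maps $f\colon\cP(\cA)\to(\cA\ten\bbM)^\times$ compatible with homomorphisms of test algebras.

Let $V\in\sO\cup\sO^\psi$. Then $V$ is a sum of finite-dimensional subspaces $E$ on which $\bfU^0$ acts through a test algebra, and $(q^h,\Phi_i(z))$ defines an $\ell$-weight $\omega_E$ over that algebra. By naturality the operators $f(\omega_E)$ glue to an operator $f(\omega_V)$ on $V$, natural in $V$.

The same applies to $M\in\sM_{\zeta,\bfc}$, if $\omega_M$ is defined by the operators $q^{h-\tau h}$ ($h\in\h$) and $H_i(z)/\Gamma_i(1/\zeta z)$. Indeed, the latter has value $q^{\alpha_i-\alpha_{\tau i}}$ at $0$, and \eqref{eq:parameters} and \eqref{eq:H-symmetry} give $\omega_M^\psi=\omega_M$, which also yields the required value at $\infty$. The relations \eqref{eq:weight} and \eqref{eq:i-weight} read, component by component,
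\begin{equation}\label{eq:degrees}
\omega_V\,x_j^\pm(u)=x_j^\pm(u)\,\omega_VA_{j,u}^{\pm1},\qquad
\omega_M\,y_j(u)=y_j(u)\,\omega_MA_{j,1/\zeta u}^{-1}A_{\tau j,u}.
\end{equation}

\begin{lemma}
Write any of the relations \eqref{eq:degrees} as $\omega X(u)=X(u)\,\omega A(u)$. Then, for every natural function $f$,
\[
f(\omega)X(u)=X(u)f(\omega A(u)).
\]
The same holds in each argument of a natural function of several $\ell$-weights.
\end{lemma}

\begin{pf}
It suffices to treat a nonzero component $X'$ of $X(u)$ which maps a subspace $E_1$ as above to another such subspace $E_2$, and is annihilated by $(u-a)^n$. Let $\cA_1,\cA_2$ be the corresponding test algebras. The test algebra $\cA_2\ten\cA_1\ten\bbC[u]/(u-a)^n$ acts on $X'$ by left composition, right composition and multiplication. This action gives the right-hand side its meaning. Over the quotient by the annihilator of $X'$, we have $\omega_{E_2}=\omega_{E_1}A(u)$. Apply $f$ to this equality. With several arguments, tensor with the test algebras of the other factors.
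\end{pf}

\subsection{Reflection data}\label{ss:data}
For $\omega=(\lambda,\Psi)\in\cP(\cA)$ and $u\in\cA^\times$, set
\[
g_i(\omega,u;s)=-\Gamma_i(s/\zeta u)\Psi_{\tau i}(s^2/\zeta u).
\]
A \emph{reflection datum} is a pair of natural functions $\beta(\omega,\omega';t)$ and $\kappa(\omega;s)$ with the following properties.
\begin{enumerate}[label=(D\arabic*),leftmargin=3.2em]\itemsep0.15cm
\item $\beta(\omega,\omega';t)=\beta(\omega',\omega;t)$ and $\beta(1,\omega;t)=1$.
\item $\beta(\omega,\omega'(a);t)=\beta(\omega,\omega';at)$ and $\kappa(\omega(a);s)=\kappa(\omega;as)$ for $a\in\bbC^\times$.
\item For $u\in\cA^\times$,
\begin{align*}
\beta(\omega,\omega'A_{i,u}^{-1};t)&=\Psi_{\tau i}(t/\zeta u)\,\beta(\omega,\omega';t),\\
\kappa(\omega A_{i,u}^{-1};s)&=g_i(\omega,u;s)\,\kappa(\omega;s).
\end{align*}
\item If $\omega_1$ and $\omega_2$ are $q$-disjoint, then
\begin{align*}
\beta(\omega,\omega_1\omega_2;t)&=\beta(\omega,\omega_1;t)\,\beta(\omega,\omega_2;t),\\
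\kappa(\omega_1\omega_2;s)&=\kappa(\omega_1;s)\,\kappa(\omega_2;s)\,\beta(\omega_1,\omega_2;s^2).
\end{align*}
\end{enumerate}
The datum is \emph{strict} if (D4) holds for all $\omega_1,\omega_2$, and \emph{regular} if its values are holomorphic and invertible at $0$.

By (D3) and \eqref{eq:parameters},
\begin{equation}\label{eq:kappa-plus}
\frac{\kappa(\omega A_{i,u};s)}{\kappa(\omega;s)}=g_i(\omega A_{i,u},u;s)^{-1}=-\Gamma_{\tau i}(u/s)^{-1}\Psi_{\tau i}(s^2/\zeta u)^{-1}.
\end{equation}
Set $\beta^+=\beta$, $\kappa^+=\kappa$, and
\[
\beta^-(\omega,\omega';t)=\beta(\omega^\psi,\omega'^{\,\psi};t^{-1})^{-1},\qquad
\kappa^-(\omega;s)=\kappa(\omega^\psi;s^{-1})^{-1}.
\]
Then $(\beta^-,\kappa^-)$ is again a reflection datum, strict if $(\beta,\kappa)$ is. This is immediate from \eqref{eq:psi-roots}, except for the second equation of (D3). That one is \eqref{eq:kappa-plus} with $(\omega,i,u,s)$ replaced by $(\omega^\psi,\tau i,1/\zeta u,s^{-1})$.

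\subsection{The operators}\label{ss:operators}

\begin{proposition}
For every reflection datum, the operators
\[
\RR^\pm_{V,W}(s)=\beta^\pm(\omega_V^\psi,\omega_W;s),\qquad\bK^\pm_V(s)=\kappa^\pm(\omega_V;s)
\]
form a reflection structure. It is strict, respectively regular, if the datum is.
\end{proposition}

\begin{pf}
Since $\omega_{V(a)}=\omega_V(a)$ and $\omega_{V_1\ten_aV_2}=\omega_{V_1}\omega_{V_2}(a)$, the properties (R2), (R3), (K2), (K3) follow from (D1), (D2), (D4). The properties (R4) and (K4) hold by the definition of $\beta^-$ and $\kappa^-$.

Let $\RR$ and $\bK$ be the operators for either sign. Lemma~\ref{ss:natural}, (D3), \eqref{eq:psi-roots} and \eqref{eq:kappa-plus} give
\begin{equation}\label{eq:AdR}
\begin{aligned}
\Ad(\RR(s))(1\ten x_i^\pm(u))&=\Phi_i(u/s)^{\mp1}\ten x_i^\pm(u),\\
\Ad(\RR(s))(x_i^\pm(u)\ten1)&=x_i^\pm(u)\ten\Phi_i(su)^{\pm1},
\end{aligned}
\end{equation}
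and
\begin{equation}\label{eq:AdK}
\begin{aligned}
\Ad(\bK(s))(x_i^-(u))&=-\Gamma_i(s/\zeta u)\,x_i^-(u)\,\Phi_{\tau i}(s^2/\zeta u),\\
\Ad(\bK(s))(x_i^+(u))&=-\Gamma_{\tau i}(u/s)^{-1}x_i^+(u)\,\Phi_{\tau i}(s^2/\zeta u)^{-1}.
\end{aligned}
\end{equation}
By \eqref{eq:AdR}, conjugation by $\RR(s)$ turns the operators \eqref{eq:Drinfeld} into
\[
x_i^+(u)\ten\Phi_i(su)+1\ten x_i^+(su),\qquad\Phi_i(u)\ten x_i^-(su)+x_i^-(u)\ten1.
\]
This is (R1).

Take $M=\mathbf 1$, so that $H_i(1/\zeta z)=\Gamma_i(z)$. By \eqref{eq:AdK}, conjugation by $\bK(s)$ sends the first and third terms of \eqref{eq:action} to the third and first terms of \eqref{eq:action-psi}. It fixes the middle term, and the two middle terms agree by \eqref{eq:parameters}. This proves (K1). We have used only \eqref{eq:AdK} and that $\bK(s)$ commutes with $\bfU^0$.

A highest weight module is generated by its highest weight vector under $\bfU^-$. The formulae for $x_i^-(u)$ in \eqref{eq:AdR}--\eqref{eq:AdK} therefore compute the normalized operators recursively, one weight space at a time. The recursion is rational in $s$ and does not depend on the sign. This proves (N).
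\end{pf}

\subsection{The tensor K-matrix}\label{ss:tensor}
We define $q$-disjointness for $M\in\sM_{\zeta,\bfc}$ through $\omega_M$.

\begin{theorem}
Assume $|q|\neq1$ and $\sD(p)\neq0$, and let $(\beta,\kappa)$ be a reflection datum, as provided by Proposition~\ref{ss:existence}. For all $M\in\sM_{\zeta,\bfc}$ and $V,V_1,V_2\in\sO$, the meromorphic operators
\[
\KK^\pm_{M,V}(s)=\beta^\pm(\omega_M,\omega_V;s)\bigl(1\ten\bK^\pm_V(s)\bigr)
\]
have the following properties.
\begin{enumerate}[label=\upshape(\arabic*)]\itemsep0.15cm
\item $\KK^\pm_{M,V}(s)\colon M\ten_sV\to M\ten_{s^{-1}}V^\psi$ is a $\bfU^\imath$-intertwiner for generic $s$.
\item $\KK^\pm_{M,V(a)}(s)=\KK^\pm_{M,V}(as)$ and $\KK^+_{M,V}(s)^{-1}=\KK^-_{M,V^\psi}(s^{-1})$.
\item For generic $a$,
\begin{align*}
\KK^\pm_{M\ten_aV_1,V_2}(s)&=\RR^\mp_{V_1,V_2^\psi}\bigl((as)^{-1}\bigr)^{-1}\,\KK^\pm_{M,V_2}(s)\,\RR^\pm_{V_1,V_2}(s/a),\\
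\KK^\pm_{M,V_1\ten_aV_2}(s)&=\KK^\pm_{M,V_2}(as)\,\RR^\pm_{V_1^\psi,V_2}(as^2)\,\KK^\pm_{M,V_1}(s).
\end{align*}
If the datum is strict, these hold whenever the left-hand sides are defined.
\item Let $V$ be a highest weight module with highest weight vector $v$. Suppose that $M$ is generated by an eigenvector $m$ of $\bfU^{\imath,0}$, or is the restriction of a highest weight module with highest weight vector $m$. Then $\KK^\pm_{M,V}(s)$, divided by its eigenvalue on $m\ten v$, is rational and independent of the sign.
\end{enumerate}
\end{theorem}

\begin{pf}
Since $\omega_M^\psi=\omega_M$, the component of $\omega_M$ at $\tau i$ is $H_i(1/\zeta z)/\Gamma_i(z)$. By Lemma~\ref{ss:natural}, (D3) and \eqref{eq:AdK}, conjugation by $\KK^\pm_{M,V}(s)$ therefore acts as
\begin{align*}
1\ten x_i^-(s/\zeta z)&\mapsto-H_i(1/\zeta z)\ten x_i^-(s/\zeta z)\Phi_{\tau i}(sz),\\
y_i(z)\ten1&\mapsto y_i(z)\ten\Phi_{\tau i}(sz)\Phi_i(s/\zeta z)^{-1},\\
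1\ten x_{\tau i}^+(sz)&\mapsto-H_i(1/\zeta z)^{-1}\ten x_{\tau i}^+(sz)\Phi_i(s/\zeta z)^{-1}.
\end{align*}
It fixes the Cartan operators, so it carries \eqref{eq:action} to \eqref{eq:action-psi}. This proves (1). Part (2) follows from (D2) and $\omega_M^\psi=\omega_M$.

The $\ell$-weight of $M\ten_aV_1$ is $\omega_M\cdot\omega_{V_1}(a)\cdot\omega_{V_1}^\psi(a^{-1})$, and for generic $a$ the three factors are pairwise $q$-disjoint. Moreover, $\beta^\pm(\omega_{V_1},\omega_{V_2};t)=\RR^\mp_{V_1,V_2^\psi}(t^{-1})^{-1}$. Thus (3) follows from (D2) and (D4).

In the first case of (4), the first two conjugation formulae give a rational recursion starting from $m\ten v$, as in the proof of (N). If $M=\Res V_1$, then $\omega_M=\omega_{V_1}\omega_{V_1}^\psi$. The second formula then also holds with $x_i^-(1/\zeta z)$ in place of $y_i(z)$, and we conclude in the same way.
\end{pf}

\section{Construction of reflection data}\label{s:construction}

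In this section, we solve the equations (D1)--(D4). No assumption on $|q|$ or $\sD(p)$ is made in \ref{ss:divisors}--\ref{ss:quadratic}.

\subsection{Divisors}\label{ss:divisors}
Let $\Lambda=\bbZ[\bbC^\times]$ be the group ring, with basis $[a]$. Set $p=[q]$ and $\Lambda_0=\bbZ[p^{\pm1}]$. The commutative algebra $\bbD=\bbC[\bbC^\times][\partial]$ acts on $\bbM$ by $([a]f)(s)=f(as)$ and $\partial=s\,d/ds$. As $q$ is not a root of unity, $\Lambda$ is free over $\Lambda_0$ and $\bbD$ is free over $\bbC[p^{\pm1}]$.

For a test algebra $\cA$, consider the ring
\[
\bbD(\cA)=\Lambda\oplus(\m\ten\partial\bbD)\subset\cA\ten\bbD.
\]
We write its elements as $x=\bar x+\partial x^\flat$, with $\bar x\in\Lambda$ and $x^\flat\in\m\ten\bbD$. The map $x\mapsto x^\flat$ is $\Lambda$-linear. For $a=a_0e^\nu\in\cA^\times$, with $a_0\in\bbC^\times$ and $\nu\in\m$, put $[a]=[a_0]e^{\nu\partial}\in\bbD(\cA)$. For $F\in\bbM^\times$, define
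\[
F^x=\exp(x\log F)=F^{\bar x}\exp\bigl(x^\flat(\partial F/F)\bigr)\in(\cA\ten\bbM)^\times.
\]
This does not depend on branches of the logarithm, and $F^{[a]}(s)=F(as)$.

By partial fractions, the rational functions vanishing at $0$ and regular at $\infty$ form a free $\bbD$-module on $\partial\log(1-z)$. Hence each $\omega=(\lambda,\Psi)\in\cP(\cA)$ has a unique \emph{divisor} $d\in\bbD(\cA)^\bfI$ with
\[
\Psi_i(z)=q^{(\lambda,\alpha_i)}(1-z)^{d_i}.
\]
Let $\eps_j$ be the standard basis vectors. The divisor of $\omega(a)$ is $[a]d$, and that of $A_{j,u}^{-1}$ is $[u^{-1}]\sfB\eps_j$, where $\sfB=\sfB(p)$. Every $d\in\Lambda^\bfI$ whose components have degree zero is the divisor of an $\ell$-weight, since the $\alpha_i$ are linearly independent. We write $d\cdot n=\sum_id_in_i$ and regard $\tau$ as a permutation matrix. It commutes with $\sfB$.

Set $\sfe(t)=1-t/\zeta$ and $\gamma_j(s)=\Gamma_j(s/\zeta)/\Gamma_j(0)$. As in \cite[Sec.~7.4]{ALPV}, choose $h_\bfc\in\h$ with $q^{-(\alpha_j,h_\bfc)-b_{j,\tau j}/2}=-\Gamma_j(0)$ for all $j$. We look for a datum of the form
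\begin{equation}\label{eq:ansatz}
\beta(\omega,\omega';t)=q^{-(\lambda,\tau\lambda')}\hat\beta(d,d';t),\qquad
\kappa(\omega;s)=q^{(\lambda,h_\bfc)-(\lambda,\tau\lambda)/2}\hat\kappa(d;s),
\end{equation}
with $\hat\beta,\hat\kappa$ defined on all of $\bbD(\cA)^\bfI$ and natural in $\cA$. The conditions (D1), (D2), (D4) keep their form, and (D3) becomes
\begin{equation}\label{eq:reduced}
\begin{aligned}
\hat\beta(d,d'+[a]\sfB\eps_j;t)&=\sfe^{[a]d_{\tau j}}(t)\,\hat\beta(d,d';t),\\
\hat\kappa(d+[a]\sfB\eps_j;s)&=\gamma_j(as)\,\sfe^{[a]d_{\tau j}}(s^2)\,\hat\kappa(d;s)
\end{aligned}
\end{equation}
for $a\in\cA^\times$. Since $(\cA\ten\bbM)^\times=\bbM^\times\times\exp(\m\ten\bbM)$, all these conditions split into a \emph{scalar} part, which is the case $\cA=\bbC$, and an independent \emph{unipotent} part.

\subsection{Quadratic functions}\label{ss:quadratic}
Let $S$ be a symmetric matrix over $\Lambda_0$. Denote by $x\mapsto x^{(2)}$ the endomorphism $[a]\mapsto[a^2]$ of $\Lambda$. Since $x^2\equiv x^{(2)}$ modulo $2$, the element
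\[
\langle d\rangle=\tfrac12\Bigl(d\cdot Sd-\sum_jS_{jj}d_j^{(2)}\Bigr)
\]
lies in $\Lambda$ for all $d\in\Lambda^\bfI$. Given $F,F_j\in\bbM^\times$ and $f,f_j\in\bbM$, set
\begin{align*}
Q(d;s)&=F^{\langle d\rangle}(s^2)\prod_jF_j^{d_j}(s)&&(d\in\Lambda^\bfI),\\
N(d;s)&=\tfrac12\bigl((d\cdot Sd)^\flat f\bigr)(s^2)+\sum_j(d_j^\flat f_j)(s)&&(d\in\bbD(\cA)^\bfI).
\end{align*}
In both functions, replacing $d$ by $[a]d$ with $a\in\bbC^\times$ has the effect of replacing $s$ by $as$. Moreover, $Q(\eps_j)=F_j$ and
\begin{equation}\label{eq:polarization}
\begin{aligned}
Q(d+d')&=Q(d)\,Q(d')\,F^{d\cdot Sd'}(s^2),\\
N(d+d')&=N(d)+N(d')+\bigl((d\cdot Sd')^\flat f\bigr)(s^2).
\end{aligned}
\end{equation}
For $a\in\cA^\times$ and $h\in\bbM$, the chain rule gives $([a^2]^\flat h)(s^2)=2[a]^\flat\bigl(h(s^2)\bigr)$. Thus, for $d\in\Lambda^\bfI$,
\begin{equation}\label{eq:N-shift}
N([a]d)=[a]^\flat\Bigl(\bigl((d\cdot Sd)f\bigr)(s^2)+\sum_jd_jf_j\Bigr).
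\end{equation}

As a first application, take $S=\tau\sfB$, $F=\sfe$, $F_j=\gamma_j$, $f=\partial\sfe/\sfe$, and $f_j=\partial\gamma_j/\gamma_j-(\sfB_{j,\tau j}f)(s^2)$. For $d,n\in\bbD(\cA)^\bfI$, set
\[
\cC(d,n)=Q(\bar n)\exp(N(n))\,\sfe^{d\cdot\tau n}(s^2)\in(\cA\ten\bbC(s))^\times.
\]
This rational function equals $1$ at $s=0$, and $\cC(pd,pn)(s)=\cC(d,n)(qs)$. By \eqref{eq:polarization} and \eqref{eq:N-shift},
\begin{equation}\label{eq:cocycle}
\cC(d,n+n')=\cC(d,n)\,\cC(d+\sfB n,n'),\qquad
\cC(d,[a]\eps_j)=\gamma_j(as)\,\sfe^{[a]d_{\tau j}}(s^2).
\end{equation}

\subsection{Difference equations}\label{ss:division}
Let $\bbM_0\subset\bbM$ consist of the functions which are meromorphic on $\bbC$ and vanish at $0$, and set $\bbM_1=1+\bbM_0$. Parts (1) and (3) of the next lemma are classical; see \cite{P} and \cite[Sec.~8]{GTL}. Part (2) is what allows us to drop (C1) in the strict case.

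\begin{lemma}
Assume $|q|\neq1$, and let $P\in\Lambda_0$ be nonzero.
\begin{enumerate}[label=\upshape(\arabic*)]
\item The map $f\mapsto Pf$ is surjective on $\bbM$.
\item If both extreme coefficients of $P$ are $\pm1$, then $F\mapsto F^P$ is surjective on $\bbM^\times$.
\item If $P(q^k)\neq0$ for all $k>0$, then {\upshape(1)} and {\upshape(2)} hold with $\bbM_0$ and $\bbM_1$ in place of $\bbM$ and $\bbM^\times$.
\end{enumerate}
\end{lemma}

\begin{pf}
Inverting $q$ and $p$ if necessary, we assume $|q|<1$. The nonzero numbers $|P(q^k)|$ are bounded below by $c^{|k|+1}$ for some $c>0$. Dividing the $k$th coefficient of a series by $P(q^k)$ therefore preserves convergence near $0$, and convergence on $\bbC^\times$.

(3) Divide the Taylor coefficients of the right-hand side, or of its logarithm, to get a solution near $0$. The equation expresses the unknown at the largest of its arguments through its values at smaller ones. In the multiplicative case this uses the assumption on the extreme coefficients. So the solution continues meromorphically to $\bbC$.

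(1) Factoring $P$ over $\bbC$, it suffices to treat $p-c$ with $c\in\bbC^\times$. Let $\theta$ be the theta function, so that $\theta(qs)=-\theta(s)/s$. Multiplication by $\theta(s)/\theta(cs)$ reduces us to $c=1$. If $f$ is required to have no pole in $|q|<|s|\leqslant1$, the equation $f(qs)-f(s)=h(s)$ determines its principal parts recursively, and they form a locally finite family. By the Mittag-Leffler theorem we may thus assume that $h$ is holomorphic on $\bbC^\times$. Now divide its nonconstant Laurent coefficients by $q^k-1$, and use $(p-1)(\partial\theta/\theta)=-1$ for the constant term.

(2) Let $J\subset\bbM^\times$ be the image. It is stable under all shifts $s\mapsto as$. Let $n$ be the difference of the extreme degrees of $P$. The equation for the divisor of the unknown is a recursion which can be solved over $\bbZ$ in both directions, starting from the zero divisor on $|q|^n<|s|\leqslant1$. The solution is locally finite. By the Weierstrass theorem, it remains to show that $J$ contains all holomorphic functions without zeros on $\bbC^\times$.

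Let $Z=\{k\neq0\mid P(q^k)=0\}$, a finite set. Then $J$ contains $\exp h$ for every holomorphic $h$ whose Laurent coefficients vanish in the degrees $Z\cup\{0\}$. So it suffices to show that $J$ contains all the functions
\begin{equation}\label{eq:resonant}
c\,s^m\exp\Bigl(\sum_{k\in Z}c_ks^k\Bigr)\qquad(m\in\bbZ,\ c\in\bbC^\times,\ c_k\in\bbC).
\end{equation}
The expansion of $1/P$ in $\bbZ((p))$ prescribes a divisor on $\bbC$, and hence gives $F_+\in\bbM_1$ with $F_+^P=(1-s)\exp h_+(s)$, where $h_+$ is entire and $h_+(0)=0$. For $k\in Z$ with $k>0$, the coefficient of $s^k$ in $\log F_+^P$ vanishes, so that of $h_+$ is $1/k$. In the same way, the expansion in $\bbZ((p^{-1}))$ gives $F_-$ with $F_-^P=(1-s^{-1})\exp h_-(s^{-1})$, where $h_-(s^{-1})$ has coefficient $-1/k$ at $s^k$ for $k\in Z$, $k<0$. Taking the quotient and discarding the degrees outside $Z$, we find
\[
G(s)=-s\exp\Bigl(\sum_{k\in Z}s^k/k\Bigr)\in J.
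\]
The functions $G(as)/G(s)$ are of the form \eqref{eq:resonant}, with $m=0$ and
\[
(c,(c_k))=\bigl(a,((a^k-1)/k)\bigr)\in\bbC^\times\times\bbC^Z.
\]
The product of $|Z|+1$ such elements has Jacobian $\det(a_j^k)_{k\in Z\cup\{0\}}$ with respect to $\log a_j$ and $(\log c,(c_k))$. This is not identically zero. Hence they generate an open subgroup of the connected group $\bbC^\times\times\bbC^Z$, which must be the whole group. Together with $G$, this gives all the functions \eqref{eq:resonant}.
\end{pf}

\subsection{Equivariant trivializations}\label{ss:trivialization}
The next lemma replaces division by $\sD(p)$ when (C2) fails.

\begin{lemma}
Assume $|q|\neq1$. Let $Y\subset X$ be $\Lambda_0$-modules, and let $c\colon X\times Y\to\bbM_1$ satisfy
\[
c(x,y+y')=c(x,y)\,c(x+y,y'),\qquad c(px,py)=c(x,y)^p.
\]
Then there is a map $\chi\colon X\to\bbM_1$ with
\[
\chi(0)=1,\qquad\chi(x+y)=c(x,y)\chi(x),\qquad\chi(px)=\chi(x)^p.
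\]
\end{lemma}

\begin{pf}
The group $Y\rtimes p^\bbZ$ acts on $X\times\bbM_1$ by $y(x,F)=(x+y,c(x,y)F)$ and $p(x,F)=(px,F^p)$. We need an equivariant section of the projection to $X$. For this we must choose, over one point $x$ of each orbit, an element fixed by the stabilizer of $x$. Over $x=0$ take $F=1$. In general the stabilizer meets $Y$ trivially, so it is trivial or infinite cyclic. In the second case a generator acts on the fibre by $F\mapsto rF^{p^m}$, with $r\in\bbM_1$ and $m\neq0$. It has a fixed point by Lemma~\ref{ss:division}(3), applied to $P=1-p^m$.
\end{pf}

\subsection{Existence}\label{ss:existence}

\begin{proposition}
If $|q|\neq1$ and $\sD(p)\neq0$, there is a reflection datum. It can be chosen regular under {\upshape(C1)}, strict under {\upshape(C2)}, and both if both conditions hold.
\end{proposition}

The proof is given in \ref{sss:unipotent}--\ref{sss:scalar-strict}. Let $\sfB^*$ be the adjugate of $\sfB$, and take $S=\tau\sfB^*$ in \ref{ss:quadratic}. Then $S$ is symmetric and $S\sfB=\sD\tau$.

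\subsubsection{The unipotent part}\label{sss:unipotent}
By Lemma~\ref{ss:division}(1), $\sD$ is surjective on $\bbM$, and hence $\sfB$ is surjective on $\bbM^\bfI$. Choose $f,f_i\in\bbM$ with
\[
\sD f=\partial\sfe/\sfe,\qquad\sum_i\sfB_{ij}f_i=\partial\gamma_j/\gamma_j-\bigl(\sfB_{j,\tau j}(\partial\sfe/\sfe)\bigr)(s^2).
\]
We take $\exp((d\cdot Sd')^\flat f)$ and $\exp N(d)$ as the unipotent parts of $\hat\beta$ and $\hat\kappa$. They satisfy (D1) and (D2), and by \eqref{eq:polarization} they satisfy (D4) for all arguments. The first equation in \eqref{eq:reduced} follows from $S\sfB=\sD\tau$. For the second, \eqref{eq:polarization} gives
\[
N(d+[a]\sfB\eps_j)-N(d)=N([a]\sfB\eps_j)+\bigl(([a]d_{\tau j})^\flat(\partial\sfe/\sfe)\bigr)(s^2).
\]
Since $\sfB\eps_j\cdot S\sfB\eps_j=\sD\sfB_{j,\tau j}$, the first term on the right is $[a]^\flat(\partial\gamma_j/\gamma_j)$ by \eqref{eq:N-shift}, as required. Under (C1) we can take $f,f_i\in\bbM_0$, and then both unipotent parts equal $1$ at $0$.

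\subsubsection{The scalar part}\label{sss:scalar}
We begin with divisors supported on $q^\bbZ$. Apply Lemma~\ref{ss:trivialization} to $\Lambda_0\subset\bbQ(p)$ and $c(x,y)=\sfe^y$. With the resulting map $\chi$, set
\[
\beta_0(d,d')=\chi(d\cdot\tau\sfB^{-1}d')\qquad(d,d'\in\Lambda_0^\bfI).
\]
This function is symmetric, and
\[
\beta_0(0,d')=1,\qquad\beta_0(d,pd')=\beta_0(d,d')^p,\qquad\beta_0(d,d'+\sfB n)=\sfe^{d\cdot\tau n}\beta_0(d,d').
\]
Next apply the lemma to $\sfB\Lambda_0^\bfI\subset\Lambda_0^\bfI$ and $c(d,\sfB n)=\cC(d,n)$. This is well defined because $\sfB$ is injective. We obtain $\kappa_0\colon\Lambda_0^\bfI\to\bbM_1$ with
\[
\kappa_0(0)=1,\qquad\kappa_0(pd)=\kappa_0(d)^p,\qquad\kappa_0(d+\sfB n)=\cC(d,n)\kappa_0(d).
\]

Now choose representatives $o$ for $\bbC^\times/q^\bbZ$, and write $d\in\Lambda^\bfI$ as $\sum_o[o]d^o$ with $d^o\in\Lambda_0^\bfI$. Set
\begin{align*}
\hat\beta(d,d';t)&=\prod_{o,o'}\beta_0(d^o,d'^{\,o'})(oo't),\\
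\hat\kappa(d;s)&=\prod_o\kappa_0(d^o)(os)\prod_{\{o,o'\}}\beta_0(d^o,d^{o'})(oo's^2),
\end{align*}
where the last product runs over unordered pairs of distinct representatives. The products are finite and lie in $\bbM_1$. By $p$-equivariance they do not depend on the representatives. Multiplying all representatives by $a$ therefore proves (D2). Condition (D1) is clear. If two divisors are $q$-disjoint, each orbit carries at most one of them, and (D4) follows.

To check \eqref{eq:reduced}, take $a$ as the representative of its orbit. Adding $[a]\sfB\eps_j$ to $d'$ multiplies $\hat\beta$ by $\prod_o\sfe^{d^o_{\tau j}}(oat)=\sfe^{[a]d_{\tau j}}(t)$. By \eqref{eq:cocycle}, adding it to $d$ multiplies $\hat\kappa$ by
\[
\gamma_j(as)\,\sfe^{d^a_{\tau j}}(a^2s^2)\prod_{o\neq a}\sfe^{d^o_{\tau j}}(oas^2)=\gamma_j(as)\,\sfe^{[a]d_{\tau j}}(s^2).
\]
Together with \ref{sss:unipotent}, this gives a reflection datum, which is regular under (C1).

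\subsubsection{The scalar part under {\upshape(C2)}}\label{sss:scalar-strict}
By Lemma~\ref{ss:division}(2), choose $F\in\bbM^\times$ with $F^\sD=\sfe$. Set $\hat\beta(d,d')=F^{d\cdot Sd'}$ and $\hat\kappa=Q$, with the $F_i$ still to be chosen. Then (D1), (D2) and the first equation in \eqref{eq:reduced} hold, and (D4) holds for all arguments. By \eqref{eq:polarization}, the second equation in \eqref{eq:reduced} reduces to $Q(\sfB\eps_j)=\gamma_j$, that is,
\[
\prod_iF_i^{\sfB_{ij}}(s)=\gamma_j(s)\,F^{-\langle\sfB\eps_j\rangle}(s^2).
\]
Write the right-hand side as $G_j^\sD$, again by Lemma~\ref{ss:division}(2). Then $F_i=\prod_lG_l^{\sfB^*_{li}}$ is a solution. Together with \ref{sss:unipotent}, this gives a strict datum. If (C1) holds as well, we can take $F,G_j\in\bbM_1$, and the datum is regular.\qed

\section{Obstructions}\label{s:obstructions}

In this section, we prove the converse statements of Theorem~\ref{ss:main}. All $\ell$-weights are now taken over $\bbC$. A vector is \emph{singular} if all $x^+_{i,r}$ annihilate it.

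\subsection{Truncated Verma modules}\label{ss:Verma}
Let $\omega=(\lambda,\Psi)$, and let $P$ be a common denominator of the $\Psi_i$, with $P(0)\neq0$. Let $v$ be the generator of the Verma module of highest $\ell$-weight $\omega$. We denote by $W(\omega,P)$ its quotient by the submodule generated by the coefficients of all $P(u)x_i^-(u)v$. Write $x_i^-[f]$ for the constant term of $f(u)x_i^-(u)$. The finiteness argument below is standard; compare \cite{H05,MY,N}.

\begin{lemma}
\hfill
\begin{enumerate}[label=\upshape(\arabic*)]
\item $W(\omega,P)$ is a nonzero object of $\sO$. The poles of its irreducible quotient $L(\omega)$ lie in the $q^\bbZ$-orbits of the poles of the $\Psi_i$.
\item Let $\Sigma$ be a set of roots $a$ of $P$ such that $P/(u-a)$ is still a common denominator. The vectors $w_{i,a}=x_i^-[P/(u-a)]v$, for $i\in\bfI$ and $a\in\Sigma$, are linearly independent in $W(\omega,P)$. Each is a singular eigenvector of $\bfU^0$, of $\ell$-weight $\omega A_{i,a}^{-1}$.
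\end{enumerate}
\end{lemma}

\begin{pf}
By Theorem~\ref{ss:QL}, the map $f\mapsto x_i^-[f]v$ identifies $\bbC[u^{\pm1}]$ with the weight space $\lambda-\alpha_i$ of the Verma module. There $\phi_j^\pm(z)$ acts by multiplication by the expansions of $\Psi_j(z)\rho_{ij}(z/u)$. By \eqref{eq:commutator}, $x_i^-[f]v$ is singular if $f\Psi_i$ is a Laurent polynomial. So the generators of the submodule span a $\bfU^0$-stable space of singular vectors, and $W(\omega,P)_{\lambda-\alpha_i}=\bbC[u^{\pm1}]/(P)$. This proves (2), and that $v\neq0$.

Let $X=x^-_{i_1}(u_1)\cdots x^-_{i_n}(u_n)v$. Moving the first current to the right by \eqref{eq:quadratic}, we get
\[
P(u_1)\prod_{m=2}^n\bigl(u_1-q^{b_{i_1i_m}}u_m\bigr)X=0.
\]
By induction on $n$, the annihilator of $X$ in $\bbC[u_1^{\pm1},\dots,u_n^{\pm1}]$ has finite codimension, and the coordinates of its zeros lie in the $q^\bbZ$-orbits of the roots of $P$. Hence the weight spaces are finite-dimensional, and the supports of the $x_i^-(u)$ lie in these orbits. By \eqref{eq:weight} so do the poles of the $\Phi_i(z)$, and then by \eqref{eq:commutator} so do the supports of the $x_i^+(u)$. Taking for $P$ the least common denominator completes the proof of (1).
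\end{pf}

\subsection{Intertwiners}\label{ss:intertwiners}
We use the separation of poles from \cite[Sec.~5.6]{ALPV}. Let $V\in\sO$ and $M=\mathbf 1$. In \eqref{eq:action} and \eqref{eq:action-psi}, the terms containing $x^-$, $\sigma$ and $x^+$ are supported at points $s/\zeta u$, $\pm\zeta^{-1/2}$ and $u/s$, respectively, where $u$ runs over the poles of $V$. For generic $s$ these three sets are disjoint. On any finite-dimensional subspace, each term is then a polynomial multiple of $y_i(z)$.

Let $T\colon\Res V(s)\to\Res V^\psi(s^{-1})$ be an isomorphism for such an $s$, and let $T_0$ be its weight-preserving component. Separating supports, and then weights, gives
\begin{equation}\label{eq:T0}
T_0\,x_i^-(u)=x_i^-(u)\,g_i(\omega_V,u;s)\,T_0,\qquad[T_0,\Phi_i(sz)\Phi_{\tau i}(s/\zeta z)]=0.
\end{equation}
The first relation also holds for $T$. If $V=\bfU^-V_\lambda$, then $T$ induces a surjection on $V/\sum x^-_{i,r}V=V_\lambda$, so $T_0$ is invertible on $V_\lambda$.

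Suppose that $W(\omega,P)$ maps to $V$, and that $T_0v=tv$ in $V$. The series $P(u)(u-a)^{-1}x_i^-(u)v$ is annihilated by $u-a$. So \eqref{eq:T0} gives
\begin{equation}\label{eq:T0-singular}
T_0w_{i,a}=t\,g_i(\omega,a;s)\,w_{i,a}.
\end{equation}

\subsection{Vanishing determinant}\label{ss:degenerate}

\begin{proposition}
If $\sD(p)=0$, there is a module $V\in\sO$ such that $\Res V(s)$ and $\Res V^\psi(s^{-1})$ are not isomorphic for generic $s$.
\end{proposition}

\begin{pf}
Multiplying a nonzero vector in the kernel of $\sfB$ by $1-p$, we find a nonzero element of that kernel of the form
\[
n=\sum_{m=1}^r\bigl([a_m^{-1}]-[b_m^{-1}]\bigr)\eps_{i_m},\qquad a_m,b_m\in q^\bbZ.
\]
Choose one with $r$ minimal, and read $m$ modulo $r$. No proper nonempty subsum lies in the kernel, since either it or its complement would contradict minimality. Also $(i_m,a_m)\neq(i_{m-1},b_{m-1})$, since otherwise two terms could be merged.

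Given an $\ell$-weight $\omega_1$, define $\omega_{m+1}=\omega_mA_{i_m,a_m}^{-1}A_{i_m,b_m}$. Then $\omega_{r+1}=\omega_1$, and $\omega_1,\dots,\omega_r$ are distinct and have the same weight $\lambda$. Consider the rational function
\[
h(s)=\prod_{m=1}^r\frac{g_{i_m}(\omega_m,a_m;s)}{g_{i_m}(\omega_{m+1},b_m;s)}.
\]
Pick $i$ with $n_i\neq0$. Multiplying $\omega_1$ by an $\ell$-weight with divisor $(1-p)\eps_{\tau i}$ multiplies $h(s)$ by $\sfe^{(1-p)n_i}(s^2)\neq1$. We may therefore assume $h\neq1$.

Choose $P$ such that Lemma~\ref{ss:Verma}(2) applies to all $\omega_m$, with $\Sigma$ containing all $a_m$ and $b_m$. Denote the vectors of $W(\omega_m,P)$ by $v^m$ and $w^m_{i,a}$. Let $V$ be the quotient of $\bigoplus_mW(\omega_m,P)$ by the relations
\[
w^m_{i_m,a_m}=w^{m+1}_{i_m,b_m}\qquad(1\leqslant m\leqslant r).
\]
The two sides of each relation are singular of the same $\ell$-weight. Hence, in the weights $\lambda$ and $\lambda-\alpha_j$, the submodule generated by the differences is just their span. The $2r$ vectors involved are linearly independent. So each of them is nonzero in $V$, and the $v^m$ form a basis of $V_\lambda$.

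Suppose that an isomorphism $T$ exists for some generic $s$. A nonconstant rational function $F$ and a rational function $G$ can satisfy $F(sz)G(s/\zeta z)=1$ for only finitely many $s$. So the operators $\Phi_j(sz)\Phi_{\tau j}(s/\zeta z)$ separate the $v^m$, and \ref{ss:intertwiners} gives $T_0v^m=t_mv^m$ with $t_m\neq0$. By \eqref{eq:T0-singular},
\[
t_m\,g_{i_m}(\omega_m,a_m;s)=t_{m+1}\,g_{i_m}(\omega_{m+1},b_m;s).
\]
The product of these equations is $h(s)=1$, which has only finitely many solutions.
\end{pf}

\subsection{The unit circle}\label{ss:circle}
Assume condition (c) of Theorem~\ref{ss:main}. Let $\kappa(\omega;s)$ be the scalar by which the weight-preserving component of $\bK_{L(\omega)}(s)$ acts on the highest weight vector. It lies in $\bbM^\times$ by \ref{ss:intertwiners}. By naturality, the same scalar occurs on every singular vector of $\ell$-weight $\omega$ in a module in $\sO$. Hence (K2), Lemma~\ref{ss:Verma}(2) and \eqref{eq:T0-singular} give
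\begin{equation}\label{eq:forced}
\kappa(\omega(a);s)=\kappa(\omega;as),\qquad\kappa(\omega A_{i,a}^{-1};s)=g_i(\omega,a;s)\,\kappa(\omega;s).
\end{equation}

\begin{proposition}
Condition {\upshape(c)} implies $|q|\neq1$.
\end{proposition}

\begin{pf}
Set $F(\omega,\omega')=\kappa(\omega\omega')\kappa(1)\kappa(\omega)^{-1}\kappa(\omega')^{-1}$. This function is symmetric, and \eqref{eq:forced} gives
\[
F(\omega,\omega'A_{j,u}^{-1})=\Psi_{\tau j}(s^2/\zeta u)F(\omega,\omega'),\qquad F(\omega(a),\omega'(a))=F(\omega,\omega')^{[a]}.
\]
Suppose $|q|=1$. The matrix $\sfB^0=\sfB/(p-p^{-1})$ has entries in $\Lambda_0$. Fix $i$ and choose $\omega,\omega'$ with divisors
\[
d=(1-[2])\sfB^0\eps_i,\qquad d'=(1-[2])\sfB^0\eps_{\tau i}.
\]
Then $p^2d=d+\sfB n$ and $p^2d'=d'+\sfB\tau n$, where $n=p(1-[2])\eps_i$. Since $n$ has degree zero, $\omega(q^2)$ and $\omega'(q^2)$ differ from $\omega$ and $\omega'$ exactly by the corresponding products of $\ell$-roots. Thus $F=F(\omega,\omega')$ satisfies
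\[
\frac{F(q^2s)}{F(s)}=\sfe^x(s^2),\qquad x=d'\cdot\tau n+p^2d\cdot n=(p+p^3)(1-[2])^2\,\sfB^0_{ii}.
\]
Add up the orders of both sides along the circle $|s|^2=|\zeta|$. On the left we get $0$, because $F$ has finitely many zeros and poles there and $q^2$ preserves the circle. On the right we get $4b_{ii}\neq0$.
\end{pf}

\subsection{Strict structures}\label{ss:strict}
We prove Theorem~\ref{ss:main}(4) and the necessity in (3). Fix a strict reflection structure, and define $\kappa$ from $\bK^+$ as in \ref{ss:circle}.

\subsubsection{}
Choose $b,b',c\in\bbC^\times$ such that $q,b,b',c$ are multiplicatively independent. Fix $i\in\bfI$ and an $\ell$-weight $\omega=(\lambda,\Psi)$ with divisor $([b]-[b'])\eps_{\tau i}$. Let $\cP'$ be the group of $\ell$-weights which are $q$-disjoint from $\omega$. For $\omega'\in\cP'$, let $r(\omega';t)$ be the eigenvalue of $\RR^+_{L(\omega)^\psi,L(\omega')}(t)$ on the product of the two generating vectors. By Lemma~\ref{ss:Verma}(1) and (K3),
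\[
r(\omega';s^2)=\kappa(\omega\omega';s)\,\kappa(\omega;s)^{-1}\kappa(\omega';s)^{-1}.
\]
So \eqref{eq:forced} gives $r(\omega'A_{j,u}^{-1};t)=\Psi_{\tau j}(t/\zeta u)\,r(\omega';t)$ whenever $A_{j,u}\in\cP'$.

We claim that $r$ is multiplicative on $\cP'$. If the sets of \emph{poles} of $\omega_1,\omega_2$ are $q$-disjoint, then $L(\omega_1)\ten_1L(\omega_2)$ is defined by Lemma~\ref{ss:Verma}(1). In that case $r(\omega_1\omega_2)=r(\omega_1)r(\omega_2)$ by strictness and naturality. In general, choose two new orbits $O_1,O_2$ and $\chi_m\in\cP'$ such that all poles of $\chi_m$ and of $\omega_m\chi_m$ lie in $O_m$. By the first case,
\[
r(\omega_1\omega_2)r(\chi_1)r(\chi_2)=r(\omega_1\chi_1\,\omega_2\chi_2)=r(\omega_1)r(\chi_1)\,r(\omega_2)r(\chi_2),
\]
and the claim follows.

For $y\in\Lambda_0^\bfI$, let $\omega_y\in\cP'$ have divisor $(1-[c])y$ and weight depending additively on $y(1)\in\bbZ^\bfI$. By the claim and (R2), $F_i(y)=r(\omega_y)$ defines a $\Lambda_0$-linear map $\Lambda_0^\bfI\to\bbM^\times$. Since $\sfB(1)=0$, the $\ell$-weight $\omega_{\sfB\eps_l}$ has weight zero, and so equals $A_{l,1}^{-1}A_{l,1/c}$. Therefore
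\begin{equation}\label{eq:Green}
\prod_jF_i(\eps_j)^{\sfB_{jl}}=\sfe^{\delta_{il}([b]-[b'])(1-[c])}.
\end{equation}

\subsubsection{}
Set $X_{ij}=\sum_{m\in\bbZ}p^m\ord_{t=\zeta q^{-m}/b}F_i(\eps_j)\in\bbZ[[p,p^{-1}]]$. By \eqref{eq:Green}, $X\sfB=1$, and hence $\sD X=\sfB^*$. Write $X=X^++X^-$, where $X^+$ contains the nonnegative powers of $p$. The exponents in $\sD X^+=\sfB^*-\sD X^-$ are bounded on both sides. So the entries of $X^\pm$ are expansions of rational functions, and the sum of these two rational matrices is $\sfB^{-1}$.

By Fatou's lemma \cite{F}, a rational function with expansion in $\bbZ[[p]]$ is a quotient of two integer polynomials, with denominator of constant term $1$. Apply it to $X^+$ and, in the variable $p^{-1}$, to $X^-$. It follows that $1/\sD=\det\sfB^{-1}$ has a denominator which is a product of elements of $\Lambda_0$ with at least one extreme coefficient $\pm1$. Every irreducible factor of $\sD$ divides one of them. This proves (4).

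Suppose that the structure is also regular. Then $F_i(\eps_j)$ has no zeros or poles near $0$, so $X$ has entries in $\bbZ((p))$ if $|q|<1$, and in $\bbZ((p^{-1}))$ if $|q|>1$. Thus $\sD$ is a unit in that ring. As $\sD(p^{-1})=\pm\sD(p)$, this gives (C2). Finally, for $k>0$, let $Y_{ij}$ be the coefficient of $t^k$ in $\log F_i(\eps_j)$. By \eqref{eq:Green},
\[
Y\,\sfB(q^k)=-\frac{(b^k-b'^{\,k})(1-c^k)}{k\zeta^k}\cdot1.
\]
Hence $\sD(q^{\pm k})\neq0$, which is (C1). The proof of Theorem~\ref{ss:main} is complete.\qed

\section{Rational K-matrices}\label{s:rational}

In this section, $q$ is only assumed not to be a root of unity, and the Cartan matrix is arbitrary.

\subsection{Generic irreducibility}\label{ss:irreducibility}
For modules with rational weights, the following is \cite[Thm.~5.6(2),(3)]{ALPV}.

\begin{proposition}
Let $V\in\sO$ be a highest weight module with highest weight vector $v$. For generic $s$, the module $\Res V(s)$ is generated by $v$, and it is irreducible if $V$ is.
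\end{proposition}

\begin{pf}
By \ref{ss:intertwiners}, a submodule $W$ of $\Res V(s)$ is stable under the coefficients of each term of \eqref{eq:action}. In particular it is stable under $\bfU^-$, which proves the first claim. By \eqref{eq:weight} and \eqref{eq:parameters}, the third term equals
\[
\Gamma_{\tau i}(1/\zeta z)\,\Phi_i(s/\zeta z)\,x^+_{\tau i}(sz).
\]
These operators raise weights, so a nonzero $W$ contains a nonzero vector $w$ annihilated by all of them. For generic $s$, the first two factors are invertible on the support of the third. Hence $w$ is singular. If $V$ is irreducible, then $w\in\bbC v$ and $W=V$.
\end{pf}

\subsection{Twisted modules}\label{ss:twist}
Let $\bbF=\bbC(s)$ and $t\in\bbF\setminus\bbC$. Let $c_i(u)\in\bbF(u)^\times$ have no zeros or poles in $\bbC^\times$, and set $G_i(u)=c_i(u)\Phi_{\tau i}(t/\zeta u)$. The operators $G_i(u)^{\pm1}$ are regular on $\bbC^\times$, so they can be multiplied with the currents. Here $\sfA$ is allowed to be decomposable.

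\begin{lemma}
Let $V\in\sO$ be irreducible, with highest weight vector $v$. There is a unique $\bbF$-linear automorphism $K$ of $V\ten\bbF$ which fixes $v$, commutes with $\bfU^0$, and satisfies
\[
\Ad(K)(x_i^-(u))=x_i^-(u)G_i(u),\qquad\Ad(K)(x_i^+(u))=G_i(u)^{-1}x_i^+(u).
\]
The same holds in $\sO^\psi$, with $v$ a lowest weight vector.
\end{lemma}

\begin{pf}
Denote the right-hand sides by $\tilde x_i^-(u)$ and $\tilde x_i^+(u)$. We show that, with the given action of $\bfU^0$, they define a representation of $\bfU$. The relations \eqref{eq:weight} are clear. We have
\[
G_i(u)x_j^\pm(w)=\rho_{\tau i,j}(t/\zeta uw)^{\mp1}x_j^\pm(w)G_i(u),
\]
and the scalar factor is symmetric in $(i,u)$ and $(j,w)$. Hence a product of currents $\tilde x^-$ equals the product of the corresponding currents $x^-$, multiplied on the right by a factor independent of their order. The same holds for $\tilde x^+$, with the factor on the left. This gives \eqref{eq:quadratic} and the Drinfeld--Serre relations. In $\tilde x_j^-(w)\tilde x_i^+(u)$ the two scalar factors cancel, so
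\[
[\tilde x_i^+(u),\tilde x_j^-(w)]=G_i(u)^{-1}[x_i^+(u),x_j^-(w)]G_j(w)=[x_i^+(u),x_j^-(w)].
\]

On each weight space, the coefficients of $\tilde x^\pm$ are combinations of products of those of $x^\pm$ with elements of $\bfU^0\ten\bbF$, and conversely. So the two actions on $V\ten\bbF$ have the same submodules. The original one is irreducible over $\bbF$, since its only singular vectors are the multiples of $v$. Both are thus irreducible highest weight modules of the same highest $\ell$-weight, and $K$ is the unique isomorphism between them fixing $v$. The lowest weight case is identical.
\end{pf}

\subsection{Irreducible modules}\label{ss:irreducible-K}

\begin{theorem}
Let $V\in\sO$ be irreducible, with highest weight vector $v$. There is an operator $\bK_V(s)$, rational on each weight space and fixing $v$, such that
\[
\Hom_{\bfU^\imath}\bigl(\Res V(s),\Res V^\psi(s^{-1})\bigr)=\bbC\,\bK_V(s)
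\]
for generic $s$. It is generically invertible, commutes with $\bfU^0$, and satisfies {\upshape(K2)} and $\bK_V(s)^{-1}=\bK_{V^\psi}(s^{-1})$.

For irreducible $V_1,V_2\in\sO$ there is a rational operator $\RR_{V_1^\psi,V_2}(s)$ satisfying \eqref{eq:AdR}, such that \eqref{eq:intro-coproduct} holds whenever $V_1\ten_aV_2$ is defined and irreducible.
\end{theorem}

\begin{pf}
Apply Lemma~\ref{ss:twist} to $V$ and $V^\psi$, with $t=s^2$ and $c_i(u)=-\Gamma_i(s/\zeta u)$. By \eqref{eq:weight} and \eqref{eq:parameters}, the resulting operators satisfy \eqref{eq:AdK}. They are therefore intertwiners, by the proof of (K1) in \ref{ss:operators}. The space of intertwiners is one-dimensional by Proposition~\ref{ss:irreducibility} and Schur's lemma, which applies because $V$ has at most countable dimension. This uniqueness gives (K2) and unitarity.

Next regard $V_1\ten V_2$ as an irreducible module over $\bfU\ten\bfU$, the quantum loop algebra of $\sfA\oplus\sfA$. Apply Lemma~\ref{ss:twist} with $t=s$, $c_i=1$, and the involution which applies $\tau$ and exchanges the two copies of $\bfI$. The relations of the resulting operator are exactly \eqref{eq:AdR} for the pair $(V_1^\psi,V_2)$. Substituting \eqref{eq:Drinfeld}, we see that the right-hand side of \eqref{eq:intro-coproduct} satisfies \eqref{eq:AdK} on $V_1\ten_aV_2$. It fixes the highest weight vector, so the uniqueness in Lemma~\ref{ss:twist} concludes the proof.
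\end{pf}

\subsection{Arbitrary modules}\label{ss:rational-all}

\begin{theorem}
Every $V\in\sO$ admits a generically invertible rational intertwiner $\Res V(s)\to\Res V^\psi(s^{-1})$ if and only if $\sD(p)\neq0$. In that case these intertwiners can be chosen naturally in $V$.
\end{theorem}

\begin{pf}
The condition is necessary by Proposition~\ref{ss:degenerate}. If $\sD\neq0$, then $\sfB$ is injective on $\Lambda^\bfI$ and on $\bbD^\bfI$. Choosing coset representatives gives a map $n_0\colon\Lambda^\bfI\to\Lambda^\bfI$ with $n_0(d+\sfB n')=n_0(d)+n'$. Let $\ell$ be a $\bbC$-linear left inverse of $\sfB$ on $\bbD^\bfI$. Then
\[
n(d)=n_0(\bar d)+\partial\,(1\ten\ell)(d^\flat)
\]
is natural in $\cA$ and satisfies $n(d+\sfB n')=n(d)+n'$ on $\bbD(\cA)^\bfI$. By \eqref{eq:cocycle}, the rational function $\hat\kappa(d)=\cC(d-\sfB n(d),n(d))$ satisfies the second equation in \eqref{eq:reduced}. Define $\kappa$ by \eqref{eq:ansatz}. By Lemma~\ref{ss:natural}, $\kappa(\omega_V;s)$ satisfies \eqref{eq:AdK}, and so it is an intertwiner.
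\end{pf}

These operators need not satisfy (K2). For $|q|=1$ they cannot, by Proposition~\ref{ss:circle}.

\section{The minimality condition}\label{s:minimality}

In this section, $\FC$ is again a formal variable. The Cartan matrix is arbitrary.

\subsection{The coideal subalgebra}
Let $\bfU^\imath_\bfc$ be the quotient of $\bfU^\imath$ by the relations $\dot\eta_{i,0}=\bfc_iq^{\alpha_i-\alpha_{\tau i}}$, and let $\bfU^{\imath,0}_\bfc$ be the image of $\bfU^{\imath,0}$. Set $\eta_i(z)=\phi_i^+(z)\phi^-_{\tau i}(1/\FC z)$. By \cite[Sec.~4.5]{ALPV}, there is a homomorphism of $\bbC[\FC^{\pm1}]$-algebras $\xi\colon\bfU^\imath_\bfc\to\bfU((\FC^{-1}))$ with $\xi(q^h)=q^h$ and
\begin{align*}
\xi(\dot\eta_i(z))&=\Gamma_i(1/\FC z)\,\eta_i(z),\\
\xi(y_i(z))&=x_i^-(1/\FC z)+\sigma_i(z)\phi_i^+(1/\FC z)+\Gamma_i(z)\,x^+_{\tau i}(z)\phi_i^+(1/\FC z),
\end{align*}
where $\Gamma_i$ stands for its expansion at infinity. Its image is the coideal subalgebra $\bfB$. The image of $\bfU^{\imath,0}_\bfc$ is the $\bbC[\FC^{\pm1}]$-algebra $\bfB^0$ generated by the $q^h$ with $\tau h=-h$ and the coefficients of the $\eta_i(z)$.

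\subsection{Minimality and faithfulness}\label{ss:minimality}
The proof of the following result adapts the filtration argument of Letzter and Kolb \cite{L,K}. It needs no PBW basis of root vectors, since Theorem~\ref{ss:QL} provides a presentation of $\bfU^-$ in all types.

\begin{theorem}
The map $\xi\colon\bfU^\imath_\bfc\to\bfB$ is an isomorphism, and
\[
\bfB\cap\bfU^0((\FC^{-1}))=\bfB^0.
\]
\end{theorem}

\begin{pf}
The algebra $\bfU^{\imath,0}_\bfc$ is generated over $\bbC[\FC^{\pm1}]$ by the $q^h$ and the coefficients of $\log(\dot\eta_{i,0}^{-1}\dot\eta_i(z))$. Up to summands in $\bbC[\FC^{\pm1}]$, the map $\xi$ sends the latter to $(q_i-q_i^{-1})(h_{i,k}-\FC^kh_{\tau i,-k})$, for $k>0$. By Theorem~\ref{ss:QL}, these elements are algebraically independent over the algebra generated by $\FC^{\pm1}$ and the $q^h$. So $\xi$ embeds $\bfU^{\imath,0}_\bfc$ into $\bfU^0[\FC^{\pm1}]$.

Filter $\bfU^\imath_\bfc$ by giving $y_{i,r}$ degree $1$ and $\bfU^{\imath,0}_\bfc$ degree $0$. By \ref{ss:iQL}, the symbols of the $y_i(z)$ satisfy the quadratic and Drinfeld--Serre relations of the currents $x_i^-(z^{-1})$. By Theorem~\ref{ss:QL}, the assignment $x^-_{i,-r}\mapsto y_{i,r}$ therefore defines a homomorphism $\bfU^-\to\operatorname{gr}\bfU^\imath_\bfc$.

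Choose a basis of $\bfU^-$ consisting of monomials $x_J=x^-_{i_1,-r_1}\cdots x^-_{i_m,-r_m}$. Set $y_J=y_{i_1,r_1}\cdots y_{i_m,r_m}$, $|J|=m$ and $r(J)=r_1+\dots+r_m$. By \eqref{eq:i-weight}, elements of $\bfU^{\imath,0}_\bfc$ can be moved to the right without increasing the degree. By induction on the degree, every nonzero $b\in\bfU^\imath_\bfc$ is then a finite sum
\[
b=\sum_Jy_Jb_J,\qquad b_J\in\bfU^{\imath,0}_\bfc.
\]
Let $m$ be the largest length with some $b_J\neq0$. Grade $\bfU((\FC^{-1}))$ coefficientwise by height, with $x^\pm_{i,r}$ in degree $\pm1$. The component of $\xi(b)$ in degree $-m$ is
\[
\sum_{|J|=m}\FC^{r(J)}x_J\,\xi(b_J).
\]
It is nonzero, by the triangular decomposition and the first paragraph. Hence $\xi$ is injective. If $\xi(b)\in\bfU^0((\FC^{-1}))$, then $m=0$, and so $\xi(b)\in\bfB^0$.
\end{pf}

\begin{thebibliography}{ALPV}

\bibitem[AG]{AG} A.~Appel and S.~Gautam, work of 2026, cited from \cite[Sec.~6]{ALPV}.

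\bibitem[AGW]{AGW} A.~Appel, S.~Gautam and C.~Wendlandt, \emph{The R-matrix of the affine Yangian}, arXiv:2309.02377.

\bibitem[ALPV]{ALPV} A.~Appel, J.-R.~Li, T.~Prze\'zdziecki and B.~Vlaar, \emph{Quantum loop symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.

\bibitem[AV]{AV} A.~Appel and B.~Vlaar, \emph{Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.

\bibitem[CM]{CM} V.~Chari and A.~Moura, \emph{Characters and blocks for finite-dimensional representations of quantum affine algebras}, Int. Math. Res. Not. (2005), arXiv:math/0406151.

\bibitem[EM]{EM} P.~Etingof and A.~Moura, \emph{Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras}, Represent. Theory \textbf{7} (2003).

\bibitem[F]{F} P.~Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. \textbf{30} (1906).

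\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999).

\bibitem[GTL]{GTL} S.~Gautam and V.~Toledano Laredo, \emph{Meromorphic tensor equivalence for Yangians and quantum loop algebras}, Publ. Math. IH\'ES \textbf{125} (2017), arXiv:1403.5251.

\bibitem[H05]{H05} D.~Hernandez, \emph{Representations of quantum affinizations and fusion product}, Transform. Groups \textbf{10} (2005). Numbering as in arXiv:math/0312336.

\bibitem[H07]{H07} D.~Hernandez, \emph{Drinfeld coproduct, quantum fusion tensor category and applications}, Proc. London Math. Soc. \textbf{95} (2007).

\bibitem[K]{K} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014).

\bibitem[L]{L} G.~Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43} (2002).

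\bibitem[LP]{LP} M.~Lu and X.~Pan, work of 2026, cited from \cite[Sec.~4]{ALPV}.

\bibitem[MY]{MY} E.~Mukhin and C.~A.~S.~Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem[N]{N} A.~Negu\c{t}, \emph{Category $\mathcal O$ for quantum loop algebras}, arXiv:2501.00724.

\bibitem[P]{P} C.~Praagman, \emph{Fundamental solutions for meromorphic linear difference equations in the complex plane, and related problems}, J. Reine Angew. Math. \textbf{369} (1986).

\bibitem[Y]{Y} C.~A.~S.~Young, \emph{Quantum loop algebras and $\ell$-root operators}, arXiv:1206.6657.

\end{thebibliography}

\end{document}
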